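\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\ms}{\mathscr}
\newcommand{\ol}{\overline}

\begin{document}
\title[Chords and the hyperbolic limit]
{Chords of a conic and the hyperbolic limit of gravitational instantons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Honda's theorem that the minitwistor lines of
toric gravitational instantons of type $A_{2n-1}$ degenerate to those of
a hyperbolic orbifold. Each line is cut out by a hyperplane which we
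write down as a sum of two products of chords of a conic. The formula is
continuous across the degeneration, and in the limit it factors into
equations of standard minitwistor lines. The convergence is uniform on
the compactified family.
\end{abstract}

\maketitle

\section{Introduction}

A three-dimensional Einstein--Weyl (EW) space can be described as a
family of real rational curves on a complex surface \cite{Hi82,JT85}.
The surface is called a minitwistor space, and the curves, which may have
nodes \cite{HN11}, are its minitwistor lines. For the hyperbolic ball
$\BB$, the surface is the quadric $Q=\PP^1\times\PP^1$.

A toric ALE gravitational instanton of type $A_{2n-1}$, $n\ge2$, is
determined by real numbers $a_1<\dots<a_{2n}$. Hitchin \cite{Hi25} showed
that the quotient of its twistor space by the scalar $\CC^*$-action is a
minitwistor space $\ms T$, whose minitwistor lines are the images of the
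twistor lines. Honda described this family by means of the Jacobian of
the hyperelliptic curve $\Sigma$ branched at the $a_i$ \cite{Ho1}.
In \cite{Ho2} he found that, in the limit
\begin{equation}\label{lim}
a_1,\dots,a_n\longrightarrow0,\qquad
a_{n+1},\dots,a_{2n}\longrightarrow+\infty,
\end{equation}
the rescaled surface $\ms T\subset\PP^{n+2}$ tends to $Q/\ZZ_n$. This is
the minitwistor space of the orbifold $\BB/\ZZ_n$, where $\ZZ_n$ rotates
$\BB$ about a geodesic.

The purpose of this paper is to give a simpler proof of the main result
of \cite{Ho2}.

\begin{theorem}[Honda]\label{t:main}
In the limit \eqref{lim}, the minitwistor lines on $\ms T$ converge, as a
family of projective $1$-cycles, to the family of minitwistor lines on
$Q/\ZZ_n$ that corresponds to $\BB/\ZZ_n$.
\end{theorem}

A precise form is Theorem \ref{t:conv}. The proof in \cite{Ho2}, which is
the only earlier one known to us, encodes a line by a square root of a
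divisor class on $\Sigma$ and follows this root through the relative
Picard space of the degeneration. It needs the generalized Jacobian of
the singular limit curve, an analysis of the nodes and tangencies of the
limiting lines, and a base change argument to return from classes to
curves. Even and odd $n$ are treated separately.

We write down the lines instead. A general twistor line is a conic
$w^2=(z-q)(z-\ol q)$. Hitchin's formula for it \cite{Hi79} says that one
of the coordinates of $\ms T$ vanishes at the $2n$ points
$(z,w)=(a_i,|a_i-q|)$. This coordinate is therefore a product of $n$
chords, the $j$-th of which joins the points over $a_j$ and $a_{n+j}$.
In the limit \eqref{lim} all the chords coincide, so the product becomes
an $n$-th power, and taking $n$-th powers is the quotient map
$Q\to Q/\ZZ_n$.

This argument gives uniform convergence, including the multiple and
boundary lines, however the limit \eqref{lim} is approached. It also
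identifies the limit. For even $n$, the surface $Q/\ZZ_n$ has two
families with EW space $\BB/\ZZ_n$, called ordinary and twisted in
\cite{Ho2}, and it is left undecided there which one occurs. We find that
it is the ordinary one.

The proof uses Hitchin's formula and standard facts of projective
geometry, and no result of \cite{Ho1,Ho2}. The degeneration and the
choice of $q$ as a parameter are taken from those papers. Hitchin
\cite[Section 5.1]{Hi25} had already reduced the description of the lines
to finding polynomials $P$ for which a discriminant $P^2-4e^2f$ has $n-1$
double zeros, and the hyperplanes for real $q$ were determined in
\cite{Ho1}. Our formula for $P$ is an instance of the classical rule for
composing solutions of Pell's equation. The identity \eqref{cheb} is a
form of the classical factorization of a difference of two Chebyshev
polynomials.

Sections \ref{s:orb} and \ref{s:deg} recall the two families of lines.
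Section \ref{s:eq} derives the equation of the lines on $\ms T$, and
Section \ref{s:conv} takes its limit.

\section{The hyperbolic orbifold and its minitwistor lines}\label{s:orb}

Let $(\zeta,\eta)$ be affine coordinates on $Q$, with real structure
$(\zeta,\eta)\mapsto(\ol\eta,\ol\zeta)$. The points of $\BB$ are the
positive definite Hermitian forms on $\CC^2$ up to scale, and their
minitwistor lines are the $(1,1)$-curves
\begin{equation}\label{std}
\zeta\eta+\alpha\zeta+\ol\alpha\eta+\beta=0,
\qquad \alpha\in\CC,\quad\beta\in\RR,\quad|\alpha|^2<\beta.
\end{equation}
The closed ball $\ol\BB$ is obtained by adding the semi-definite forms.
These give the \emph{boundary lines}, namely the curves with
$|\alpha|^2=\beta$ and the curve
$\tilde C_\infty=\{\zeta=\infty\}+\{\eta=\infty\}$. The group $\ZZ_n$
acts by $(\zeta,\eta)\mapsto(\omega\zeta,\ol\omega\eta)$, $\omega^n=1$,
and its axis in $\BB$ is $\{\alpha=0\}$.

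Throughout, we embed $\CC^3$ in $\PP^{n+2}$ by
\begin{equation}\label{emb}
(x,y,z)\longmapsto(Z_0:\dots:Z_n:X:Y)=(1:z:\dots:z^n:x:y).
\end{equation}
Hyperplanes then have equations $c_1x+c_2y=p(z)$ with $\deg p\le n$. We
write $\ms C$ for the Chow variety of effective $1$-cycles of degree $2n$
in $\PP^{n+2}$. It is compact in the classical topology, and we fix a
metric on it.

The monomials $1,\zeta\eta,\dots,(\zeta\eta)^n,\zeta^n,\eta^n$ span the
invariant sections of $\ms O(n,n)$. This bundle descends to an ample,
hence very ample, bundle on the toric surface $Q/\ZZ_n$. So $Q/\ZZ_n$ is
the closure of $\{xy=z^n\}$ in $\PP^{n+2}$, and the quotient map is
\[
\Phi(\zeta,\eta)=(x,y,z)=(\zeta^n,\eta^n,\zeta\eta).
\]

\begin{definition}
The \emph{family of minitwistor lines of $\BB/\ZZ_n$}, with its boundary,
is the set $\ms F_0\subset\ms C$ of cycles $\Phi_*\tilde C$, where
$\tilde C$ runs over the $(1,1)$-curves parameterized by $\ol\BB$.
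\end{definition}

This is the ordinary family of \cite{Ho2}. The points of the axis give
cycles of multiplicity $n$, the \emph{multiple lines}.

\section{The degenerating minitwistor spaces}\label{s:deg}

We put $b_j=1/a_{n+j}$ for $1\le j\le n$, and use the parameter
\[
t=(a_1,\dots,a_n,b_1,\dots,b_n)\in U:=(-1,1)^n\times[0,1)^n.
\]
We call $t$ \emph{regular} if all $b_j>0$ and $a_1<\dots<a_{2n}$. Then
\eqref{lim} means that $t\to0$ through regular values. For any $t\in U$,
let $\ms T_t\subset\PP^{n+2}$ be the closure of the surface
\begin{equation}\label{Tt}
xy=f_t(z):=\prod_{j=1}^n(z-a_j)(1-b_jz).
\end{equation}
For regular $t$ this is the minitwistor space $\ms T$, rescaled as in
\cite[Section 3]{Ho2}, and $\ms T_0=Q/\ZZ_n$. Each $\ms T_t$ has the real
structure $(x,y,z)\mapsto(\ol y,\ol x,\ol z)$ and the $S^1$-action
$\lambda\cdot(x,y,z)=(\lambda x,\ol\lambda y,z)$.

\begin{lemma}\label{l:cont}
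For every $t\in U$ and every hyperplane $H$, the section $\ms T_t\cdot H$
is an effective $1$-cycle of degree $2n$. It depends continuously on
$(t,H)$.
\end{lemma}

\begin{proof}
The closure $K$ of the image of \eqref{emb} is a cone over a rational
normal curve, so it is a threefold of degree $n$. Equation \eqref{Tt} is
the restriction of a quadric $G_t=\{XY=F_t(Z_0,\dots,Z_n)\}$ whose
coefficients are polynomials in $t$. This quadric does not contain the
plane $K\setminus\CC^3=\{Z_0=\dots=Z_{n-1}=0\}$, and $xy-f_t(z)$ is
irreducible. Hence $\ms T_t=K\cdot G_t$ is an irreducible surface of
degree $2n$. It lies in no hyperplane, because $xy-f_t(z)$ divides no
non-zero polynomial $c_1x+c_2y-p(z)$.

Thus $K\cdot G_t\cdot H$ is always a proper intersection of a fixed
variety with two hypersurfaces. Such an intersection is continuous in
the hypersurfaces: its Chow form is the resultant on $K$ of $G_t$, $H$
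and two variable linear forms, which is a polynomial in their
coefficients. (See \cite[Chapters 3 and 4]{GKZ} for resultants and Chow
forms.)
\end{proof}

Now let $t$ be regular. The twistor space of the instanton is a
resolution, over $u=0,\infty$, of the hypersurface
\[
\hat x\hat y=\prod_{i=1}^{2n}(\hat z-a_iu)
\]
in $\ms O(2n)\oplus\ms O(2n)\oplus\ms O(2)\to\PP^1$, where $u$ is the
coordinate on $\PP^1$. Its real structure $\sigma$ sends
$(\hat x,\hat y,\hat z,u)$ to the complex conjugate of
$(\hat y/u^{2n},\hat x/u^{2n},-\hat z/u^2,-1/u)$. The scalar
$\CC^*$-action has weights $(n,n,1,1)$, and the quotient map $\Psi$ to
$\ms T_t$ is
\begin{equation}\label{Psi}
x=\kappa\frac{\hat x}{u^n},\qquad
y=(-1)^n\kappa\frac{\hat y}{u^n},\qquad
z=\frac{\hat z}{u},
\end{equation}
where $\kappa=\sqrt{b_1\cdots b_n}$ is the rescaling factor. Note that
$x\circ\sigma=\ol y$ and $z\circ\sigma=\ol z$.

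We use the following description of the twistor lines, due to Hitchin
\cite{Hi79}; see also \cite[Section 2]{Hi25}. On every twistor line,
$\hat z=cu^2+hu-\ol c$ with $c\in\CC$ and $h\in\RR$. The lines with
$c\ne0$, which we call \emph{general}, form a dense open subset of the
instanton. They are exactly the $\sigma$-invariant curves of the form
\begin{equation}\label{line}
\hat z=cu^2+hu-\ol c,\qquad
\hat x=k_+\prod_{i=1}^{2n}(u-u_i^+),\qquad
\hat y=k_-\prod_{i=1}^{2n}(u-u_i^-),
\end{equation}
where $k_+k_-=c^{2n}$ and $u_i^\pm$ are the roots of $\hat z-a_iu$,
labeled by
\begin{equation}\label{roots}
2c\,u_i^\pm=a_i-h\pm\sqrt{(a_i-h)^2+4|c|^2}.
\end{equation}
The numbers $c\ne0$, $h$ and $\arg k_+$ can be chosen freely.

On a general line, the functions $z^k$ $(0\le k\le n)$, $x$ and $y$ have
poles only at $u=0,\infty$. The orders are at most $n$, with equality for
$z^n$. So the image cycle of a general line has degree $2n$.

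\begin{definition}\label{d:F}
For regular $t$, the \emph{family of minitwistor lines on $\ms T_t$},
with its boundary, is the closure $\ms F_t\subset\ms C$ of the set of
images under $\Psi$ of the general twistor lines.
\end{definition}

Taking the closure adds the lines that belong to the rotation axis and to
the conformal infinity of the EW space. This is the family studied in
\cite[Section 6.3]{Ho1} and \cite{Ho2}. Section \ref{ss:comp} checks
directly that our parametrization of it agrees with the one used there.

\section{An equation for the minitwistor lines}\label{s:eq}

In this section we define a continuous family of hyperplanes for all
$t\in U$, and show that it cuts out the minitwistor lines when $t$ is
regular.

Let $\HH$ be the open upper half-plane, and let
$\ol\HH=\HH\cup\RR\cup\{\infty\}$. For $t\in U$, $q\in\HH\cup\RR$ and
$1\le j\le n$, define real polynomials
\begin{align}
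\Delta(z)&=(z-q)(z-\ol q),\notag\\
\ell_j(z)&=\frac{|1-b_jq|\,(z-a_j)+|q-a_j|\,(1-b_jz)}{1-a_jb_j}.
\label{ell}
\end{align}
When $t$ is regular,
\begin{equation}\label{chord}
\ell_j(a_i)=|a_i-q|\qquad\text{for } i=j \text{ and } i=n+j,
\end{equation}
so $w=\ell_j(z)$ is a chord of the conic $w^2=\Delta(z)$.

For every $t\in U$ we have
\begin{equation}\label{pos}
\ell_j(1)>0\qquad\text{and}\qquad\ell_j(1)\ge|1-q|.
\end{equation}
The first inequality holds because $1-b_jq$ and $q-a_j$ do not vanish
together. The second is the triangle inequality applied to
\[
(1-a_jb_j)(1-q)=(1-b_jq)(1-a_j)-(q-a_j)(1-b_j).
\]
It is strict for $q\in\HH$, since $(q-a_j)/(1-b_jq)$ is then not real.
So we may put
\begin{equation}\label{e}
e_j=\sqrt{\frac{\ell_j(1)^2-\Delta(1)}{(1-a_j)(1-b_j)}}\ \ge0,
\qquad e=e_1\cdots e_n,
\end{equation}
and $e>0$ for $q\in\HH$. Finally, let
\begin{equation}\label{P}
P(z)=\prod_{j=1}^n\big(\ell_j(z)+w\big)+\prod_{j=1}^n\big(\ell_j(z)-w\big),
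\qquad w^2=\Delta(z).
\end{equation}
The odd powers of $w$ cancel, so $P$ is a real polynomial of degree at
most $n$. For $\lambda\in S^1$, we define
\begin{equation}\label{H}
H_t(q,\lambda)=\big\{e\,(\ol\lambda x+\lambda y)=P(z)\big\},
\qquad H_t(\infty,\lambda)=\{Z_0=0\},
\end{equation}
and
\[
C_t(q,\lambda)=\ms T_t\cdot H_t(q,\lambda).
\]

\begin{proposition}\label{p:cont}
Each $H_t(q,\lambda)$ is a hyperplane, and
$(t,q,\lambda)\mapsto C_t(q,\lambda)$ is a continuous map
$U\times\ol\HH\times S^1\to\ms C$.
\end{proposition}

\begin{proof}
For finite $q$, the coefficients in \eqref{H} are continuous in
$(t,q,\lambda)$. They do not all vanish: putting $(z,w)=(1,|1-q|)$ in
\eqref{P} and using \eqref{pos}, we get $P(1)>0$.

As $q\to\infty$, we have $\ell_j/|q|\to1$ and $\Delta/|q|^2\to1$,
coefficientwise and locally uniformly in $t$. Hence $e/|q|^n\to0$ and
$P/|q|^n\to2^n$, so $H_t(q,\lambda)$ tends to $\{Z_0=0\}$. The hyperplane
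is therefore continuous on all of $U\times\ol\HH\times S^1$, and Lemma
\ref{l:cont} applies.
\end{proof}

\begin{proposition}\label{p:lines}
If $t$ is regular, the images of the general twistor lines are exactly
the cycles $C_t(q,\lambda)$ with $q\in\HH$ and $\lambda\in S^1$.
\end{proposition}

\begin{proof}
Let $L$ be the line \eqref{line}, and put $q=h+2\sqrt{-1}\,|c|\in\HH$.
On $L$ we have $z=h+cu-\ol c/u$, and we set $w=cu+\ol c/u$. Then
\[
w^2=\Delta(z),\qquad w\circ\sigma=-\ol w,\qquad 2cu=z-h+w.
\]
By the last equation and \eqref{roots}, $(z,w)=(a_i,\pm|a_i-q|)$ at
$u=u_i^\pm$.

The function $u(\ell_j(z)\mp w)$ is a polynomial in $u$ of degree at most
two. By \eqref{chord}, it vanishes at the distinct points $u_j^\pm$ and
$u_{n+j}^\pm$, and not at $u_j^\mp$. So it is a non-zero multiple of
$(u-u_j^\pm)(u-u_{n+j}^\pm)$. Multiplying over $j$ and comparing with
\eqref{Psi} and \eqref{line}, we obtain
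\begin{equation}\label{prod}
e\,x=\lambda\prod_{j=1}^n(\ell_j-w),\qquad
e\,y=\lambda'\prod_{j=1}^n(\ell_j+w)
\end{equation}
on $L$, for some constants $\lambda,\lambda'$. We also have
\begin{equation}\label{norm}
\ell_j^2-\Delta=e_j^2\,(z-a_j)(1-b_jz),
\end{equation}
since both sides have degree at most two and they agree at
$z=a_j,1,a_{n+j}$. Hence $xy=f_t(z)$ gives $\lambda\lambda'=1$, while
$x\circ\sigma=\ol y$ gives $\lambda'=\ol\lambda$. So $\lambda\in S^1$,
and \eqref{prod} shows that the image of $L$ lies in $H_t(q,\lambda)$.

It also follows from \eqref{prod} that
\begin{equation}\label{S}
e\,(\lambda y-\ol\lambda x)=w\,S(z)
\end{equation}
for a polynomial $S$, and $S\ne0$ because $x$ and $y$ have different
zeros on $L$. Thus $w$, and with it $u$, is a rational function of
$x,y,z$. So $L$ is mapped birationally onto an irreducible curve of
degree $2n$. This curve is contained in the cycle $C_t(q,\lambda)$ of the
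same degree, and therefore equals it.

Every $q\in\HH$ arises from some $(c,h)$, and changing $\arg k_+$ then
gives every $\lambda\in S^1$.
\end{proof}

The opposite choice of signs in \eqref{roots} would exchange $x$ and $y$.
This only replaces $\lambda$ by $\ol\lambda$, so the family does not
depend on that convention.

\section{Convergence of the families}\label{s:conv}

\subsection{The limiting curves and the proof of the theorem}
It remains to evaluate \eqref{H} at $t=0$. There $\ell_j$ and $e_j$ do
not depend on $j$; they are
\begin{equation}\label{zero}
\ell=z+|q|\qquad\text{and}\qquad
\varepsilon=\sqrt{2|q|+2\operatorname{Re}q},
\end{equation}
and $\ell^2-\Delta=\varepsilon^2z$. For $\mu\in S^1$, consider the
$(1,1)$-curves
\[
\tilde C(q,\mu)=
\Big\{\zeta\eta-\frac\varepsilon2(\ol\mu\zeta+\mu\eta)+|q|=0\Big\},
\qquad \tilde C(\infty,\mu)=\tilde C_\infty.
\]

\begin{proposition}\label{p:zero}
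The curves $\tilde C(q,\mu)$, $(q,\mu)\in\ol\HH\times S^1$, are exactly
the curves parameterized by $\ol\BB$, and
\[
C_0(q,\mu^n)=\Phi_*\tilde C(q,\mu).
\]
The boundary lines correspond to $q\in[0,\infty]$, and the points of the
axis in $\BB$ to $q<0$.
\end{proposition}

\begin{proof}
In the notation of \eqref{std}, $\beta=|q|$ and
$\alpha=-\varepsilon\ol\mu/2$. As $q$ runs over the semicircle
$|q|=\beta$ from $-\beta$ to $\beta$, the number
$|\alpha|^2=(|q|+\operatorname{Re}q)/2$ increases from $0$ to $\beta$.
The argument of $\alpha$ is arbitrary. This proves the first and last
assertions.

If complex numbers $A,B,M,N$ satisfy $AB=MN$, then
\begin{equation}\label{cheb}
A^n+B^n-M^n-N^n=\prod_{\omega^n=1}(A+B-\omega M-\ol\omega N).
\end{equation}
Indeed, we may assume $A\ne0$ by continuity. We have
\[
A(A+B-\omega M-\ol\omega N)=(A-\omega M)(A-\ol\omega N),
\]
so both sides of \eqref{cheb} equal $A^{-n}(A^n-M^n)(A^n-N^n)$.

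For finite $q$, apply \eqref{cheb} with $z=\zeta\eta$ and
\[
A=\ell+w,\quad B=\ell-w,\quad
M=\varepsilon\ol\mu\zeta,\quad N=\varepsilon\mu\eta.
\]
The left side is the pullback by $\Phi$ of the equation of
$H_0(q,\mu^n)$. The factors on the right are the equations of the
$\ZZ_n$-translates of $\tilde C(q,\mu)$. Hence, as divisors of bidegree
$(n,n)$,
\[
\Phi^*H_0(q,\mu^n)=\sum_{\gamma\in\ZZ_n}\gamma\big(\tilde C(q,\mu)\big).
\]
This also holds for $q=\infty$, where both sides are $n\tilde C_\infty$.
Since $\Phi$ has degree $n$, applying $\Phi_*$ gives
$n\,C_0(q,\mu^n)=n\,\Phi_*\tilde C(q,\mu)$.
\end{proof}

We can now prove Theorem \ref{t:main} in the following form.

\begin{theorem}\label{t:conv}
For regular $t$ and for $t=0$, the map
$C_t:\ol\HH\times S^1\to\ms C$ is continuous and has image $\ms F_t$.
In the limit \eqref{lim}, $C_t$ converges uniformly to $C_0$.
In particular, $\ms F_t\to\ms F_0$ in the Hausdorff metric, and
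\[
C_t(q_t,\lambda_t)\longrightarrow\Phi_*\tilde C(q,\mu)
\]
whenever $(q_t,\lambda_t)\to(q,\mu^n)$ in $\ol\HH\times S^1$.
\end{theorem}

\begin{proof}
The space $\ol\HH\times S^1$ is compact, so Proposition \ref{p:cont}
gives both the continuity and the uniform convergence. For the same
reason, the image of $C_t$ is the closure of $C_t(\HH\times S^1)$. For
regular $t$ this is $\ms F_t$ by Proposition \ref{p:lines}. The image of
$C_0$ is $\ms F_0$ by Proposition \ref{p:zero}, which also gives the
value of the limit.
\end{proof}

\subsection{Comparison with the parametrization by a quarter}
\label{ss:comp}
The proof is complete, and we finish by matching our parameters with
those of \cite{Ho1,Ho2}. Let $t$ be regular and put $v=x+y$. The map
$(x,y,z)\mapsto(z,v)$ makes $\ms T_t$ a double cover of a cone in
$\PP^{n+1}$, branched along $\Sigma=\{v^2=4f_t(z)\}$. In those papers the
family consists of the $S^1$-translates of certain symmetric lines. These
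are indexed by the points $p$ of a \emph{quarter} of $\Sigma$, the
closure of one sheet over a half-plane. The line of $p$ lies over a
hyperplane cutting $\Sigma$ in $p+\ol p+2D$. The class $[D]$ is a
continuous square root of $\ms O_\Sigma(1)(-p-\ol p)$, fixed by its
values on the boundary of the quarter.

By \eqref{H}, $C_t(q,\lambda)=\lambda\cdot C_t(q,1)$, and $C_t(q,1)$ lies
over the hyperplane $h_q=\{ev=P(z)\}$. For $q\in\HH$, equations \eqref{H}
and \eqref{S} give
\[
P^2-4e^2f_t=(z-q)(z-\ol q)\,S^2.
\]
Hence $h_q|_\Sigma=p+\ol p+2D_q$, where $p=(q,P(q)/e)$ and $D_q$ is
effective of degree $n-1$. The continuous map $q\mapsto p$ extends to a
homeomorphism of $\ol\HH$ onto a quarter. Since $h_q$ is continuous on
$\ol\HH$, the divisor $D_q$ extends continuously as well.

For real $q\le a_1$, we have $\ell_j=z-q$, $e=0$ and $P=2^n(z-q)^n$. So
$h_q|_\Sigma=n(p+p')$, where $p'$ is the hyperelliptic conjugate of $p$.
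This gives $D_q=(n-1)p$ at $q=a_1$, and
$D_q=\frac{n-2}2p+\frac n2p'$ for $q<a_1$ when $n$ is even. These are the
boundary values used in the proof of \cite[Proposition 5.2]{Ho2}. A
continuous square root is determined by one value, so $[D_q]$ is the root
chosen there.

For $q\in\HH$, the divisor $D_q$ contains no fiber of $z:\Sigma\to\PP^1$,
because $h_q$ cuts the cone in a graph over the $z$-line. It is therefore
the only effective divisor in its class. So $C_t(q,1)$ is the symmetric
line of $p$, for interior $p$ and then for all $p$ by continuity. The
other quarters are obtained from $\lambda=-1$ and from the real
structure. Thus Theorem \ref{t:conv} contains the convergence along
continuous sections of the quarters, and of their $S^1$-translates,
asserted in \cite[Proposition 5.3 and Theorem 5.4]{Ho2}.

\end{document}
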